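\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[MHD instability by contraction]{A fixed point approach to nonlinear
gravity-driven instabilities in ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hwang's theorem on the nonlinear instability of
smooth stratified steady states in incompressible and compressible ideal
magnetohydrodynamics. In Lagrangian coordinates, a growing mode is the first
term of a power series in $e^{\lambda t}$ which converges in Sobolev spaces
and solves the full equations. The series comes from one elliptic estimate
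and the contraction principle. No local existence theory, semigroup bound or
nonlinear energy estimate is used, and the steady state need not be analytic.
\end{abstract}

\maketitle

\section{Introduction}

A plasma held up against gravity may release potential energy by
overturning. The energy principle decides when the linearized motion does
so. It is harder to follow this growth in the full equations, which are
quasilinear and have no smoothing. The purpose of this article is to prove
the nonlinear instability theorem of Hwang \cite[Theorem 2]{H} without
solving an initial value problem for them.

The ideal magnetohydrodynamic (MHD) system for the density $\rho$, velocity
$V$, magnetic field $B$ and pressure $P$ is
\begin{equation}\label{mhd}
\begin{aligned}
\rho_t+\nabla\cdot(\rho V)&=0,\\
\rho(V_t+V\cdot\nabla V)&=B\cdot\nabla B-\nabla\bigl(P+\tfrac12|B|^2\bigr)
+\rho\vec g,\\
B_t&=\nabla\times(V\times B),\qquad \nabla\cdot B=0,
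\end{aligned}
\end{equation}
where $\vec g=(g,0,0)\neq0$ is constant. The unknowns depend on $t$ and
$(x,y)\in D=[0,2\pi]^2$, and are periodic in $y$. The fluid is either
incompressible, $\nabla\cdot V=0$, or compressible, $P=C_0\rho^\gamma$ with
$C_0,\gamma>0$. A steady state has $V=0$ and smooth profiles $\rho_0(x)>0$,
$B_0(x)$, $P_0(x)$ on $[0,2\pi]$ with
\begin{equation}\label{steady}
\bigl(P_0+\tfrac12|B_0|^2\bigr)'=g\rho_0 .
\end{equation}
The three unstable families of \cite{H} are listed below, together with
coefficients that allow us to treat them at once:
\[
\begin{array}{clllll}
(1)&\text{incompressible},&B_0=(0,0,b(x)),&\beta=0,&\kappa=0,&\theta=0;\\
(2)&\text{compressible},&B_0=(0,0,b(x)),&\beta=0,&\kappa=\gamma P_0+b^2,
&\theta=g\rho_0/\kappa;\\
(3)&\text{incompressible},&B_0=(b,0,0),&\beta=b^2,&\kappa=0,&\theta=0.
\end{array}
\]
In family (3), $b$ is constant. The instability criterion is $\Lambda^2>0$,
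where
\begin{equation}\label{Lambda}
\Lambda^2=\sup_u\frac{\int_0^{2\pi}(\alpha u^2-\beta u_x^2)\,dx}
{\int_0^{2\pi}\rho_0u^2\,dx},\qquad \alpha=\kappa\theta^2-g\rho_0' .
\end{equation}
(The fourth family in \cite{H}, compressible with $B_0\parallel\vec g$, is
linearly stable, so the theorem does not concern it.)

The conditions at $x=0,2\pi$ need some care. In \cite{H}, $V$ and $B$ are
periodic and the estimates are those of a problem on the torus. This is
setting (P) below. However, no compressible steady state lives on the torus,
since $C_0\rho_0^\gamma+\frac12b^2$ is strictly monotone by \eqref{steady}.
Nor do the profiles with $\int_0^{2\pi}g\rho_0'\,dx<0$ chosen in \cite{H}
for family (3). We add two settings so that these examples are covered too.
\begin{itemize}
\item[(P)] \emph{Torus.} The profiles $\rho_0,B_0$ are smooth and periodic,
and $\rho,V,B,P-P_0$ are required to be periodic in $x$.
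\item[(W)] \emph{Walls.} The steady state is any member of family (1) or
(2), and $V_1=B_1=0$ at $x=0,2\pi$. Tangential components are not required
to match.
\item[(M)] \emph{Matching ends.} The steady state is in family (3) with
$\int_0^{2\pi}g\rho_0'\,dx<0$, the fields $V,B$ are periodic, and $P-P_0$
takes equal values at $x=0,2\pi$.
\end{itemize}
The supremum in \eqref{Lambda} is over smooth $u\not\equiv0$, periodic under
(P). We regard $D$ as a torus under (P), and conditions on the walls are
then void.

\begin{notation}
$\|\cdot\|_r$ is the norm of $H^r(D)$, and
\[
\langle u,v\rangle=\iint_Du\cdot v\,dxdy,\qquad
(u,v)=\langle\rho_0u,v\rangle .
\]
\end{notation}

\begin{notation}
In the compressible case $\PP$ is the identity. In the incompressible case
it is the $L^2$-orthogonal projection onto divergence-free plane fields
tangent to the walls; its kernel consists of gradients.
\end{notation}

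We construct one solution which leaves the steady state at $t=-\infty$.

\begin{theorem}\label{ancient}
In any of the settings {\rm(P)}, {\rm(W)}, {\rm(M)}, let $\Lambda^2>0$.
There is $\lambda>0$ such that, for every integer $s\ge2$, system
\eqref{mhd} has a classical solution on $-\infty<t\le0$, with $\rho,V,B$ of
class $C^s$, such that $V(0)\not\equiv0$ and
\begin{equation}\label{decay}
\|\rho(t)-\rho_0\|_s+\|V(t)\|_s+\|B(t)-B_0\|_s\le C_se^{\lambda t}.
\end{equation}
\end{theorem}

Its translates in time give Hwang's theorem.

\begin{theorem}\label{main}
Under the same assumptions, for every $s$ there is $\varepsilon_0>0$ with
the following property. For all small $\delta>0$, system \eqref{mhd} has a
classical solution $(\rho^\delta,V^\delta,B^\delta)$ on an interval
$[0,T^\delta]$, $T^\delta=O(|\ln\delta|)$, such that
\[
\|\rho^\delta(0)-\rho_0\|_s+\|V^\delta(0)\|_s+\|B^\delta(0)-B_0\|_s\le\delta,
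\qquad \|V^\delta(T^\delta)\|_{L^1(D)}\ge\varepsilon_0 .
\]
\end{theorem}

\begin{remark}
The lower bound is stated in \cite{H} for the sum of the $L^1$ norms of the
three perturbations. The bound on the linearized evolution,
\cite[Theorem 1]{H}, is neither used nor reproved here.
\end{remark}

The linear theory goes back to Rayleigh \cite{R}, Kruskal and Schwarzschild
\cite{KS}, and the energy principle of \cite{BFKK}. Nonlinear instability
was proved by Hwang and Guo \cite{HG} for the inhomogeneous Euler equations
and by Hwang \cite{H} for MHD. Both follow Grenier's scheme \cite{G}, which
combines a sharp $H^s$ bound on the linearized evolution, an approximate
solution of high order, local existence, an energy estimate for the error,
and a continuation argument. From \cite{HG,H} we keep the variational choice
of a mode with $2\lambda>\Lambda$, and its test field.

Expansion in powers of $e^{\lambda t}$ is Lyapunov's first method; truncated
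expansions of this kind appear for instance in \cite{DM}. Grenier and Nguyen
\cite{GN} and Bian \cite{Bi} prove instability by summing a whole series,
the latter for plasma columns. They absorb the loss of derivatives in spaces
of analytic functions, and so need an analytic steady state. Unstable
manifolds have been constructed, under an exponential dichotomy, by Lin and
Zeng \cite{LZ} and Lin, Wang and Zeng \cite{LWZ} for incompressible Euler
flows, which obey an ODE in Lagrangian coordinates, and by Shatah and Zeng
\cite{SZ} for quasilinear equations with suitable energy estimates. The
Lagrangian form of MHD is classical \cite{N}. Our use of divergence and curl
resembles the treatment of time-Taylor coefficients by Zheligovsky and
Frisch \cite{ZF}, and correcting the volume by a gradient is a standard
device, used in \cite{LZ}.

The point of the present proof is that the Lagrangian series loses no
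derivatives. On its $j$-th term $\partial_t^2$ is multiplication by the
positive number $j^2\lambda^2$, and $\partial_y$ has size $O(j)$. The linear
problem is therefore a coercive system of ODEs in $x$, and solving it
returns the two derivatives that the nonlinearity takes. Moreover, in these
coordinates the profiles are never composed with the unknown, so the
nonlinearity is analytic even when the profiles are not.

Section 2 contains the equation for the displacement and the growing mode,
and Section 3 the linear estimate. Section 4 spells out the criterion for
each family and settles (M) by an explicit solution. We sum the series in
Section 5 and conclude in Section 6. Sections 2, 3 and 5 concern (P) and (W).

For plane fields we write $e_1=(1,0)$, $\curl f=f_{2x}-f_{1y}$ and
$\nabla^\perp v=(v_y,-v_x)$. We will use the identities
\begin{equation}\label{bracket}
\{u,v\}:=u_xv_y-u_yv_x=\curl(u\nabla v)=\nabla\cdot(u\nabla^\perp v).
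\end{equation}

\section{Lagrangian and variational framework}

We look for a plane flow $\eta=\mathrm{id}+\xi$, $\xi=(\xi_1,\xi_2)(t,x,y)$.
Its Jacobian is $J=1+d$, where $d=\nabla\cdot\xi+\{\xi_1,\xi_2\}$. Put
\begin{equation}\label{euler}
\rho\circ\eta=\frac{\rho_0}J,\qquad V\circ\eta=(\xi_t,0),\qquad
B\circ\eta=\begin{cases}(0,0,b/J)&\text{in (1), (2)},\\
(b\eta_x,0)&\text{in (3)}.\end{cases}
\end{equation}
In the compressible case the total pressure $P+\frac12|B|^2$ of a particle
then changes by
\begin{equation}\label{Q}
Q=Q(x,d)=P_0\bigl[(1+d)^{-\gamma}-1\bigr]
+\tfrac12b^2\bigl[(1+d)^{-2}-1\bigr]=-\kappa d+O(d^2).
\end{equation}
In the incompressible case set $Q=0$. Define $\LL=\rho_0\partial_t^2-L$ and
$N$ by
\begin{align*}
L\xi&=\beta\xi_{xx}+\nabla(\kappa\nabla\cdot\xi)
+g\rho_0\bigl(\nabla\xi_1-(\nabla\cdot\xi)e_1\bigr),\\
N(\xi)&=\sum_{i=1}^2A_i\nabla\xi_i+g\rho_0\{\xi_1,\xi_2\}e_1
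+\nabla(Q+\kappa\nabla\cdot\xi)+d\,\nabla Q,
\end{align*}
where $A=\rho_0\xi_{tt}-\beta\xi_{xx}$.

\begin{lemma}\label{lagrange}
Let $\xi$ be of class $C^3$ and uniformly small in $C^1(D)$, with $\xi_1=0$
on the walls. Suppose that
\begin{equation}\label{eq}
\PP\bigl(\LL\xi+N(\xi)\bigr)=0,\qquad\text{and $d=0$ in the incompressible
case}.
\end{equation}
Then \eqref{euler} defines a classical solution of \eqref{mhd} satisfying
the boundary conditions.
\end{lemma}

\begin{proof}
The map $\eta(t)$ is $C^1$-close to the identity and preserves the walls, so
it is a diffeomorphism of $D$. Since $J_t=J\,(\nabla\cdot V)\circ\eta$, the
continuity equation holds, and $\nabla\cdot V=0$ if $d=0$. In families (1)
and (2) we have $B\cdot\nabla=0$ and $\nabla\cdot B=0$, and the induction
equation is the continuity equation for $B_3$. In family (3) we have $J=1$
and $(B\cdot\nabla F)\circ\eta=b(F\circ\eta)_x$ for every $F$. Integrating
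this over the torus gives $\nabla\cdot B=0$; taking $F=V$ gives the
induction equation; and taking $F=B$ gives
$(B\cdot\nabla B)\circ\eta=(\beta\xi_{xx},0)$.

Write $(P+\frac12|B|^2)\circ\eta=P_0+\frac12b^2+q$. Compose the momentum
equation with $\eta$ and multiply it by $J(\nabla\eta)^T$. By
\eqref{steady} it becomes
\[
A+\sum_iA_i\nabla\xi_i+g\rho_0(d\,e_1-\nabla\xi_1)+(1+d)\nabla q=0 .
\]
In the compressible case $q=Q$, and this is $\LL\xi+N(\xi)=0$. In the
incompressible case it is $\LL\xi+N(\xi)+\nabla q=0$, and \eqref{eq}
provides such a $q$.
\end{proof}

Let $\HH_n$ be the Hilbert space of plane fields $\zeta\in L^2(D)$ which are
trigonometric polynomials in $y$ of degree at most $n$ and satisfy:
$\zeta_1\in H^1$; $\zeta_1=0$ on the walls; $\zeta_2\in H^1$ if $\beta>0$;
and $\nabla\cdot\zeta=0$ in the incompressible case. On $\HH_n$ define
\[
E(\zeta,w)=\iint_D\bigl[\beta\zeta_x\cdot w_x
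+\kappa(\nabla\cdot\zeta+\theta\zeta_1)(\nabla\cdot w+\theta w_1)
-\alpha\zeta_1w_1\bigr]dxdy .
\]
Integration by parts gives $E(\zeta,w)=-\langle L\zeta,w\rangle$ when
$\zeta\in H^2$; recall that $\beta=0$ if there are walls. Applying
\eqref{Lambda} to $\zeta_1(\cdot,y)$, we get
\begin{equation}\label{lower}
E(\zeta,\zeta)\ge-\Lambda^2(\zeta,\zeta).
\end{equation}
Thus for $\mu>\Lambda$ the form $E+\mu^2(\cdot,\cdot)$ controls $\zeta$ in
$L^2$. It then also controls $\beta\zeta_x$, $\nabla\cdot\zeta$ and
$\zeta_{1x}=\nabla\cdot\zeta-\zeta_{2y}$, so it is coercive on each $\HH_n$.

\begin{lemma}\label{mode}
There are $k\in\mathbb N$, $\lambda>\Lambda/2$ and $0\ne\phi\in\HH_k$ such
that $E(\phi,w)+\lambda^2(\phi,w)=0$ for all $w\in\HH_k$.
\end{lemma}

\begin{proof}
Choose a smooth $u$ whose quotient in \eqref{Lambda} exceeds $\Lambda^2/4$.
Under (W) we may take $u$ compactly supported in $(0,2\pi)$, because
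$\beta=0$. The field
\[
\zeta=\bigl(u\cos ky,\ -k^{-1}(u'+\theta u)\sin ky\bigr)\in\HH_k
\]
satisfies $\nabla\cdot\zeta+\theta\zeta_1=0$, so
$-E(\zeta,\zeta)/(\zeta,\zeta)$ tends to the quotient of $u$ as
$k\to\infty$. Hence, for a large $k$,
\[
-\lambda^2:=\inf\{E(\zeta,\zeta):\zeta\in\HH_k,\ (\zeta,\zeta)\le1\}
<-\Lambda^2/4 .
\]
A minimizing sequence is bounded in $\HH_k$. A subsequence converges weakly,
and its first components converge in $L^2$ by Rellich's theorem. The last
term of $E$ passes to the limit and the other two are weakly lower
semicontinuous, so the limit $\phi$ is a minimizer. As the minimum is
negative, $(\phi,\phi)=1$ by homogeneity. The claim is the Euler--Lagrange
equation.
\end{proof}

\section{Linear estimate above $\Lambda$}

Fix $k,\lambda,\phi$ as in Lemma \ref{mode}, and an integer $m\ge5$. A
function has \emph{level} $j\ge1$ if it is a trigonometric polynomial in $y$
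of degree at most $jk$. Constants below do not depend on $j$. At level $j$,
\begin{equation}\label{level}
\|u_y\|_r\le Cj\|u\|_r,\qquad
\|u\|_{r+1}\le C\bigl(\|u_x\|_r+j\|u\|_r\bigr).
\end{equation}
Sobolev interpolation and Young's inequality give, for any $\tau>0$,
\begin{equation}\label{interp}
j^{r-i}\|u\|_i\le\tau\|u\|_r+C_\tau j^r\|u\|_0\qquad(0\le i<r).
\end{equation}
We use the norms
\[
|u|_{r,j}=\|u\|_r+j^r\|u\|_0,\qquad
[f]_j=\begin{cases}|f|_{m-2,j}&\text{if }\beta>0,\\
|f|_{m-2,j}+j^{-2}\|\curl f\|_{m-1}&\text{if }\beta=0.\end{cases}
\]

\begin{lemma}\label{resolvent}
Let $j\ge2$. To every field $f$ of level $j$ with $[f]_j<\infty$ there
corresponds $\zeta=R_jf\in\HH_{jk}$, linear in $f$, such that
\begin{equation}\label{res}
\PP(j^2\lambda^2\rho_0\zeta-L\zeta-f)=0,\qquad|\zeta|_{m,j}\le C[f]_j .
\end{equation}
Moreover $\phi\in H^m$ and $\PP\LL(e^{\lambda t}\phi)=0$.
\end{lemma}

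\begin{proof}
Let $\mu=j\lambda>\Lambda$. The Lax--Milgram lemma gives a unique
$\zeta\in\HH_{jk}$ with
\begin{equation}\label{weak}
E(\zeta,w)+\mu^2(\zeta,w)=\langle f,w\rangle\qquad(w\in\HH_{jk}).
\end{equation}
Take $w=\zeta$. By \eqref{lower} and
$\mu^2-\Lambda^2\ge j^2(\lambda^2-\Lambda^2/4)$,
\begin{equation}\label{L2}
j^m\|\zeta\|_0\le Cj^{m-2}\|f\|_0\le C[f]_j .
\end{equation}

The coefficients do not depend on $y$, so \eqref{weak} holds without any
restriction on the frequencies of $w$. Let $\sigma=\nabla\cdot\zeta$ and
$\omega=\curl\zeta$. For a test function $\psi$, take $w=\psi e_1$ in the
compressible case and $w=\nabla^\perp\psi$ in all cases. This gives the
first two of the following identities between distributions:
\begin{gather}
\sigma=0\quad\text{(incompressible)},\qquad
(\kappa\sigma)_x=\mu^2\rho_0\zeta_1+g\rho_0\zeta_{2y}-f_1
\quad\text{(compressible)},\label{a}\\
\mu^2(\rho_0\omega+\rho_0'\zeta_2)-\beta\omega_{xx}
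-g(\rho_0'\zeta_1+\rho_0\sigma)_y=\curl f,\label{b}\\
\zeta_{1x}=\sigma-\zeta_{2y},\qquad\zeta_{2x}=\omega+\zeta_{1y}.\label{c}
\end{gather}
These are ODEs in $x$ for finitely many Fourier coefficients. If
$\zeta\in H^r$ with $0\le r<m$, they give in turn $\sigma\in H^r$,
$\omega\in H^r$ (through $\omega_{xx}\in H^{r-2}$ if $\beta>0$), and
$\zeta\in H^{r+1}$. Hence $\zeta\in H^m$, and \eqref{weak} yields the
equation in \eqref{res}. The same argument with $j=1$, $f=0$ applies to
$\phi$.

For the estimate, put $M=[f]_j+j\|\zeta\|_{m-1}+j^2\|\zeta\|_{m-2}$ and read
the identities once more, using \eqref{level}. From \eqref{a},
$\|\sigma\|_{m-1}\le CM$. If $\beta=0$, dividing \eqref{b} by $\mu^2\rho_0$
gives $\|\omega\|_{m-1}\le CM$. If $\beta>0$, \eqref{b} gives
$\|\omega_{xx}\|_{m-3}\le CM$, and so again $\|\omega\|_{m-1}\le CM$. Now
\eqref{c} and \eqref{interp} give
\[
\|\zeta\|_m\le CM\le\tfrac12\|\zeta\|_m+C[f]_j+Cj^m\|\zeta\|_0,
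\]
and \eqref{L2} finishes the proof.
\end{proof}

\section{Examples}

(1), (2) \emph{Transverse field.} Here $\Lambda^2=\max_x\alpha/\rho_0$. The
criterion is that, at some point,
\[
g\rho_0'<0\quad\text{in family (1)},\qquad
g\rho_0'<\frac{g^2\rho_0^2}{\gamma P_0+b^2}\quad\text{in family (2)}.
\]
These are the conditions of \cite{H}.

(3) \emph{Parallel field.} Under (P), the choice $u=1-\tau g\rho_0'$ makes
the numerator in \eqref{Lambda} equal to
$2\tau g^2\int(\rho_0')^2dx+O(\tau^2)$. So $\Lambda^2>0$ for every
nonconstant periodic density, whatever the strength of the field. Under (M)
the choice $u\equiv1$ already gives a positive quotient, and it corresponds
to an exact solution.

\begin{lemma}\label{explicit}
Theorem \ref{ancient} holds in setting {\rm(M)}.
\end{lemma}

\begin{proof}
Extend $\rho_0$ to a smooth positive function on $\mathbb R$; this fixes the
density of the fluid entering $D$. For any smooth $a(t)$,
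\begin{gather*}
\rho=\rho_0(x-a),\qquad V=(a',0,0),\qquad B=B_0,\\
P=P_0(0)+(g-a'')\int_0^x\rho_0(z-a)\,dz
\end{gather*}
solve \eqref{mhd}, with $V,B$ periodic and $P=P_0$ at $x=0$. Let
$I(a)=\int_0^{2\pi}\rho_0(z-a)\,dz$. Then $P=P_0$ at $x=2\pi$ exactly when
$a''=F(a):=g(1-I(0)/I(a))$. We have $F(0)=0$ and
\[
F'(0)=-\frac1{I(0)}\int_0^{2\pi}g\rho_0'\,dx>0 .
\]
Take $\lambda=F'(0)^{1/2}$ in this setting, and solve
$a'=(2\int_0^aF)^{1/2}=\lambda a+O(a^2)$ backward from a small $a(0)>0$.
Then $a''=F(a)$ and $0<a,a'\le Ce^{\lambda t}$ for $t\le0$. This gives
\eqref{decay} and $V(0)\ne0$.
\end{proof}

\begin{remark}
If only $V$ and $B$ were constrained, $a=e^t$ would do for every profile in
family (3). This is why (P) and (M) include a condition on the pressure.
\end{remark}

\section{Product estimates and exact solution}

Let $X_r$ be the Banach space of scalar or vector series
\[
u=\sum_{j\ge1}e^{j\lambda t}u^{(j)}(x,y),\qquad
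u^{(j)}\text{ of level }j,\qquad |u|_r=\sum_j|u^{(j)}|_{r,j}<\infty .
\]
Smooth functions of $x$ are bounded multipliers on $X_r$. By \eqref{interp},
$\partial_t,\partial_x,\partial_y$ are bounded from $X_r$ to $X_{r-1}$. For
$r\ge2$ the space $X_r$ is an algebra. Indeed, if $u,v$ have levels
$j\ge l$, then $uv$ has level $j+l$ and
\[
|uv|_{r,j+l}\le C\|u\|_r\|v\|_r+(2j)^r\|u\|_0\|v\|_{L^\infty}
\le C|u|_{r,j}|v|_{r,l}.
\]

Let $X$ consist of the fields $\xi\in X_m$ with $\xi_1=0$ on the walls. Let
$Y$ consist of the vector series with $f^{(1)}=0$ and finite norm
$\sum_j[f^{(j)}]_j$. Applying Lemma \ref{resolvent} term by term, we obtain
a bounded operator
\[
R:Y\to X,\qquad \PP\LL R=\PP,
\]
whose values are divergence free in the incompressible case.

To handle the constraint $d=0$ we introduce
\[
h(\xi)=(1-\PP)(\xi_1\nabla^\perp\xi_2),
\]
which vanishes in the compressible case. In the incompressible case it is a
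gradient, it is tangent to the walls, and by \eqref{bracket}
\begin{equation}\label{dh}
d=\nabla\cdot(\xi+h(\xi)).
\end{equation}
Call a map $F$ from a small ball about $0$ in $X$ to a normed space \emph{of
second order} if
\[
F(0)=0,\qquad
\|F(\xi)-F(\tilde\xi)\|\le C(|\xi|_m+|\tilde\xi|_m)\,|\xi-\tilde\xi|_m .
\]
Maps given by a bounded bilinear operator are of this kind. So are
convergent power series in a Banach algebra with no constant or linear term.

\begin{lemma}\label{product}
The maps $h$, with values in $X$, and $\LL h$ and $N$, with values in $Y$,
are of second order.
\end{lemma}

\begin{proof}
All three are built from products of at least two series, so they have no
term with $j=1$.

For $h$ we may assume that the fluid is incompressible. Let $u,v$ have
levels $j,l$, with $u=0$ on the walls, and let
$w=(1-\PP)(u\nabla^\perp v)$. It has level $j+l$, as $\PP$ commutes with
translations in $y$. Since $w=\nabla\psi$, where $\Delta\psi=\{u,v\}$ and
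$\psi_x=0$ on the walls, elliptic regularity gives
$\|w\|_m\le C\|u\|_m\|v\|_m$. The field $\nabla^\perp(uv)$ is divergence
free and tangent to the walls, so also $w=-(1-\PP)(v\nabla^\perp u)$. Hence
\[
\|w\|_0\le\min\bigl(\|u\|_0\|\nabla v\|_{L^\infty},\
\|v\|_0\|\nabla u\|_{L^\infty}\bigr).
\]
Use the first bound if $j\ge l$ and the second otherwise. We get
$|w|_{m,j+l}\le C|u|_{m,j}|v|_{m,l}$, and summing over $j,l$ proves the
claim for $h$.

It follows that $\LL h$ is of second order into $X_{m-2}$. So is $N$, by the
algebra property: $A\in X_{m-2}$ and $\nabla\xi\in X_{m-1}$ are linear in
$\xi$; $d$ and $Q$ are power series in $\nabla\xi$ without constant term,
convergent in $X_{m-1}$ for small $\xi$; and $Q+\kappa\nabla\cdot\xi$ has no
linear term by \eqref{Q}. This completes the proof if $\beta>0$.

If $\beta=0$ we must also estimate the curls, in the norm
$\sum_jj^{-2}\|u^{(j)}\|_{m-1}$. Write $Q_x$ for the derivative of $Q$ at
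fixed $d$. Then $\curl(d\,\nabla Q)=\{d,Q\}=-Q_xd_y$, and therefore
\begin{align*}
\curl\LL h&=\curl(\rho_0h)_{tt}-g\bigl(\nabla\cdot(\rho_0h)\bigr)_y,\\
\curl N&=\sum_i\{\rho_0\xi_{i},_{tt}\,,\xi_i\}
-\Bigl(g\rho_0\{\xi_1,\xi_2\}+\int_0^dQ_x(x,z)\,dz\Bigr)_y ,
\end{align*}
where $\xi_{i},_{tt}=\partial_t^2\xi_i$. Apart from the sum over $i$, each
term is $\partial_t^2$ or $\partial_y$ of a second order map into $X_{m-1}$,
and the weight $j^{-2}$ absorbs these derivatives. The sum is bilinear, and
the pair of levels $j,l$ contributes
\[
\frac{j^2\lambda^2}{(j+l)^2}\,
\bigl\|\{\rho_0\xi_i^{(j)},\xi_i^{(l)}\}\bigr\|_{m-1}
\le C\|\xi^{(j)}\|_m\|\xi^{(l)}\|_m .\qedhere
\]
\end{proof}

\begin{lemma}\label{exact}
For small $\varepsilon>0$, problem \eqref{eq} has a solution $\xi\in X$ with
$|\xi-\varepsilon e^{\lambda t}\phi|_m\le C\varepsilon^2$.
\end{lemma}

\begin{proof}
Consider the equation
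\[
\xi=\varepsilon e^{\lambda t}\phi-h(\xi)+R\bigl(\LL h(\xi)-N(\xi)\bigr)
\]
on the ball of radius $2\varepsilon|\phi|_{m,1}$ in $X$. By Lemma
\ref{product}, the nonlinear terms have size $O(\varepsilon^2)$ and
Lipschitz constant $O(\varepsilon)$ there, so the contraction principle
gives a solution. Applying $\PP\LL$ yields $\PP\LL\xi=-\PP N(\xi)$. In the
incompressible case $\xi+h(\xi)$ is divergence free, so $d=0$ by \eqref{dh}.
\end{proof}

\section{Nonlinear instability}

\begin{proof}[Proof of Theorem \ref{ancient}]
By Lemma \ref{explicit} we may assume (P) or (W). Take $m=s+3$ and let $\xi$
be given by Lemma \ref{exact}. Since $H^2(D)\subset C(D)$, the series for
$\xi$ and for its space-time derivatives of order at most $m-2=s+1$ converge
absolutely and uniformly for $t\le0$, and their sums are bounded by
$C\varepsilon e^{\lambda t}$. In particular \eqref{eq} holds at every
$t\le0$. For small $\varepsilon$, Lemma \ref{lagrange} turns $\xi$ into a
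classical solution of \eqref{mhd}.

By \eqref{euler} and the smoothness of the profiles,
$(\rho-\rho_0,V,B-B_0)\circ\eta$ is $O(e^{\lambda t})$ in $C^s(D)$. As
$\eta(t)^{-1}$ is bounded in $C^{s+1}$, we obtain \eqref{decay}. Finally
$\xi_t(0)=\varepsilon\lambda\phi+O(\varepsilon^2)$ does not vanish
identically if $\varepsilon$ is small, and so neither does $V(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $s\ge2$ is an integer. With the solution of Theorem
\ref{ancient}, and for $\delta<C_s$, set
\begin{gather*}
\varepsilon_0=\|V(0)\|_{L^1(D)}>0,\qquad
T^\delta=\frac1\lambda\ln\frac{C_s}\delta,\\
(\rho^\delta,V^\delta,B^\delta)(t)=(\rho,V,B)(t-T^\delta).
\end{gather*}
By \eqref{decay} the perturbation at $t=0$ has size at most $\delta$ in
$H^s$, while $\|V^\delta(T^\delta)\|_{L^1(D)}=\varepsilon_0$.
\end{proof}

\end{document}
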